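\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\A}{\mathbf A}
\nc{\PP}{\mathbf P}
\nc{\G}{\mathbf G}
\nc{\Gm}{\mathbf G_m}
\nc{\T}{\mathbf T}
\nc{\HH}{\mathbf H}
\nc{\SH}{\mathbf{SH}}
\nc{\Span}{\mathbf{Corr}}
\nc{\Corr}{\mathrm{Corr}}
\nc{\Pre}{\mathrm{PSh}}
\nc{\Sm}{\mathrm{Sm}}
\nc{\GL}{\mathrm{GL}}
\nc{\h}{\mathrm h}
\nc{\fr}{\mathrm{fr}}
\nc{\gp}{\mathrm{gp}}
\nc{\nis}{\mathrm{nis}}
\nc{\mot}{\mathrm{mot}}
\nc{\eff}{\mathrm{eff}}
\nc{\veff}{\mathrm{veff}}
\nc{\id}{\mathrm{id}}
\nc{\sD}{\mathcal D}
\nc{\sE}{\mathcal E}
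\nc{\sL}{\mathcal L}
\nc{\sO}{\mathcal O}
\nc{\sS}{\mathcal S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\let\phi\varphi

\title{A short proof of the motivic recognition principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto, Hoyois, Khan, Sosnilo, and Yakerson proved that very effective motivic spectra over a perfect field are equivalent to grouplike motivic spaces with framed transfers. We give a short proof of their theorem, which is independent of the theory of framed motives and treats all perfect fields at once. The cone theorem is replaced by an explicit homotopy from a framed transfer to a Pontryagin--Thom collapse, and strict $\A^1$-invariance is derived from two excision lemmas on the affine line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

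How much geometry does it take to show that framed transfers recognize infinite $\PP^1$-loop spaces? We will see that a few explicit polynomial homotopies suffice. We first recall the theorem and its existing proofs.

\ssec{The motivic recognition principle}

\sssec{}
Let $k$ be a perfect field. A \emph{framed motivic space} is an $\A^1$-invariant Nisnevich sheaf on the $\infty$-category $\Span^\fr(\Sm_k)$ of framed correspondences, which we recall in \S\ref{ssec:transfers}. Framed motivic spaces form an $\infty$-category $\HH^\fr(k)$. Each of them is a commutative monoid, and we write $\HH^\fr(k)^\gp$ for the grouplike ones. Let $\SH^\veff(k)\subset\SH(k)$ be generated under colimits and extensions by the suspension spectra of smooth schemes, and let $\SH^\eff(k)$ be the localizing subcategory that they generate. Our goal is the main theorem of \cite{EHKSY1}.

\begin{thm}[Elmanto--Hoyois--Khan--Sosnilo--Yakerson, see Theorem~\ref{thm:main}]
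For every perfect field $k$, there is a symmetric monoidal equivalence
\[
\HH^\fr(k)^\gp\simeq\SH^\veff(k).
\]
\end{thm}

\sssec{}
Inverting first $S^1$ and then $\T=\A^1/\Gm$ in $\HH^\fr(k)$ gives functors
\[
\HH^\fr(k)^\gp\longrightarrow\SH^{S^1,\fr}(k)\longrightarrow\SH^\fr(k)\xleftarrow{\ \gamma^*\ }\SH(k).
\]
As in \cite{EHKSY1}, we show that the first functor is fully faithful (\emph{strict $\A^1$-invariance}), that the second is fully faithful (\emph{cancellation}), and that the third is an equivalence (\emph{reconstruction}).

\ssec{Earlier proofs}

\sssec{}
In \cite{EHKSY1}, these three statements are deduced from the theory of framed motives of Garkusha and Panin \cite{GP1}, through a comparison with Voevodsky's framed correspondences \cite{Voe01}. That theory rests on a strict $\A^1$-invariance theorem \cite{GP2}, a cancellation theorem \cite{AGP}, and the cone theorem \cite{GNP}. Separate arguments handle characteristic $2$ \cite{DP} and finite fields \cite[Appendix B]{EHKSY1}, \cite{DK}.

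\sssec{}
The simplest account of the whole proof that we know is due to Bachmann and Elmanto \cite{BE}. It takes about sixty pages, assumes that $k$ is infinite, and quotes the comparison theorems of \cite{EHKSY1}. Reconstruction has also been generalized. Hoyois \cite{Hoy} extends it to all base schemes by reduction to fields, and Zhang \cite[Part III]{Zha} gives a non-$\A^1$-invariant version using twisted derived correspondences.

\ssec{The present proof}

\sssec{}
From the works just mentioned we take only the construction of $\Span^\fr(\Sm_k)$, which is needed to state the theorem. We use neither the cone theorem, nor a presentation lemma of Gabber or Quillen, nor a Bertini theorem, nor Morel's theory of strictly $\A^1$-invariant sheaves. Finite fields and characteristic $2$ need no special treatment.

\sssec{}
Following Voevodsky \cite{Voe01}, a correspondence cut out by equations $\phi$ in $\A^N$ has a Pontryagin--Thom collapse. We observe that reconstruction follows by compactness once the correspondence and its collapse are known to agree in $\SH^\fr(k)$, for equations of degree less than a fixed $d$. No compatibility between different $N$ or $d$ is needed. By purity it is enough to consider targets of the form $\A^n/U$, for which all data are polynomial. The agreement is then witnessed by the equations
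\[
(1-s)\,\phi(x)+s\,(x-v)+s(1-s)\,(x-v)^d=0.
\]

Several ingredients have precedents. The two kinds of transfers are compared in \cite[\S3.3]{EHKSY2}, with the recognition principle already available. Quasi-finite correspondences and perturbations of high degree appear in the proofs of the cone theorem \cite{GNP,Dru1}, \cite[\S3]{BE}, and polynomial models appear in \cite{Dru2}. Our passage from equations to $K$-theory is a condensed form of the argument in \cite[\S2.3]{EHKSY1}.

\sssec{}
For strict $\A^1$-invariance we follow Voevodsky's strategy of excision and induction on the cohomological degree \cite{Voe00}, \cite[Lectures 21--24]{MVW}. Our excision lemmas are versions of theorems of \cite{GP2}. The simplification is that one only needs \'etale neighborhoods in a relative affine line that are finite over another affine line, and on these the required correspondences are given by closed formulas.

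For cancellation we use Voevodsky's argument \cite{Voe10}, as do \cite{AGP}, \cite[\S4]{BE}, and \cite{Bac}. We only streamline it, so that his operators $\rho_n$ need not be compared for different $n$.

\ssec{Outline of the paper}
Section~\ref{sec:framed} contains definitions and formal preliminaries. We prove reconstruction in Section~\ref{sec:reconstruction} and, independently, strict $\A^1$-invariance in Section~\ref{sec:strict}. Section~\ref{sec:recognition} proves cancellation and the main theorem.

\ssec{Conventions and notation}\label{ssec:conventions}
Throughout, $k$ is a perfect field and $\Sm_k$ is the category of smooth $k$-schemes of finite type. Sheaves and cohomology refer to the Nisnevich topology. We write $\Pre_\Sigma$ for presheaves that take finite sums to products, and $L_\nis$, $L_{\A^1}$, $L_\mot$ for the usual localizations. Thus $L_{\A^1}F=|F(\Delta^\bullet\times-)|$, where $\Delta^\bullet$ is the algebraic cosimplicial simplex.

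A \emph{function field} is a finitely generated extension of $k$. A \emph{henselian scheme} is the henselization $X^h_z$ of some $X\in\Sm_k$ at a point. Presheaves are extended to essentially smooth schemes by filtered colimits. Spans, framings, and homotopies between such schemes spread out to smooth schemes.

Besides general algebraic geometry and higher category theory, we use the following facts.
\begin{itemize}
\item[(a)] Equivalences of sheaves are detected on henselian schemes. The cohomological dimension of $X$ is at most $\dim X$, and descent spectral sequences converge \cite[\S3.1]{MV}.
\item[(b)] (Coniveau.) If $E$ is a sheaf of spectra, then $E(X)$ has a finite filtration whose graded pieces are sums of the spectra $\fib(E(X^h_z)\to E(X^h_z-z))$, $z\in X$ \cite{CHK}.
\item[(c)] (Purity.) If $C\subset X$ is a closed immersion in $\Sm_k$ with trivial normal bundle of rank $c$, then $X/(X-C)\simeq\T^c\wedge C_+$ in $\HH(k)_*$ \cite[\S3, Theorem 2.23]{MV}.
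\item[(d)] For a ring $A$, the base component of $K(A)$ is $B\GL(A)^+$ \cite[Chapter IV]{Wei}.
\item[(e)] If $z\in X$ has codimension $c$ and residue field $\kappa$, then $X^h_z$ is $k$-isomorphic to the henselization $\Spec\kappa\{x_1,\dots,x_c\}$ of $\A^c_\kappa$ at the origin.
\end{itemize}
Perfectness enters only through (e). It makes the closure of $z$ generically smooth, hence, near $z$, the preimage of $\A^r\times0$ under an \'etale map $X\to\A^r\times\A^c$. Both sides of (e) are then the finite \'etale local extension of $k(\A^r)\{x_1,\dots,x_c\}$ with residue field $\kappa$.

\section{Framed correspondences}\label{sec:framed}

In this section we recall the objects that occur in the theorem, and the one way in which we shall produce framings.

\ssec{Presheaves with framed transfers}\label{ssec:transfers}

\sssec{}
A \emph{framing} of a quasi-finite syntomic morphism $Z\to X$ is a path from $0$ to the cotangent complex $\sL_{Z/X}$ in the space $K(Z)$. Framings are functorial for base change in $X$ and for restriction to open subschemes of $Z$. Let $\Corr^\fr(X,Y)$ be the space of spans $X\leftarrow Z\to Y$ whose left leg is finite syntomic and framed, and put $\h^\fr(Y)=\Corr^\fr(-,Y)$.

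These are the mapping spaces of the symmetric monoidal $\infty$-category $\Span^\fr(\Sm_k)$ constructed in \cite[\S4]{EHKSY1}. Spans are composed by fiber product and tensored by product, and in both cases the framings are added. In particular, a framed span whose legs are identities is invertible.

Let $\Sm_{k+}$ be the category of smooth schemes and maps defined on a clopen subscheme. Taking graphs gives a symmetric monoidal functor $\gamma\colon\Sm_{k+}\to\Span^\fr(\Sm_k)$. A partially defined map acts on $\h^\fr$ by discarding the part of $Z$ on which it is undefined.

\sssec{}
Spans and framings decompose along disjoint unions. Hence $\Span^\fr(\Sm_k)$ is semiadditive and $\gamma$ preserves finite sums. We obtain an adjunction
\[
\gamma^*:\Pre_\Sigma(\Sm_k)_*\simeq\Pre_\Sigma(\Sm_{k+})\rightleftarrows\Pre_\Sigma(\Span^\fr(\Sm_k)):\gamma_*,
\]
where $\gamma^*$ is symmetric monoidal, $\gamma_*$ is conservative and preserves sifted colimits, and $\gamma_*\gamma^*Y_+=\h^\fr(Y)$. We call the objects on the right \emph{presheaves with transfers}, and similarly for values in spectra or abelian groups. They are called sheaves, or $\A^1$-invariant, if their restrictions to $\Sm_k$ are. The corresponding localizations are symmetric monoidal, since $X\times-$ preserves coverings and $\A^1$-projections.

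\begin{lem}\label{lem:forget}
On presheaves of spaces or spectra with transfers, $\gamma_*$ commutes with $L_\nis$, $L_{\A^1}$, and $L_\mot$.
\end{lem}

\begin{proof}
Let $L$ be one of these functors. As $\gamma_*$ preserves local objects, we must show that it preserves $L$-equivalences. It preserves sifted colimits and turns finite sums into products, and $L$ preserves finite products. So the maps that $\gamma_*$ sends to $L$-equivalences form a strongly saturated class, and it suffices to treat generators.

The map $\h^\fr(\A^1\times Y)\to\h^\fr(Y)$ is an $\A^1$-homotopy equivalence, by scaling the first coordinate. Let $Y_\bullet$ be the \v Cech nerve of a Nisnevich covering $Y_0\to Y$, and let $X$ be henselian. The fiber of $\Corr^\fr(X,Y_\bullet)$ over a span $X\leftarrow Z\to Y$ is the \v Cech nerve of the set of lifts $Z\to Y_0$. This set is nonempty because $Z$ is a sum of henselian local schemes, so the fiber has contractible realization.

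For spectra, $\gamma_*$ preserves all colimits, and the generators are obtained from the above by sectionwise delooping, which commutes with stalks and with $L_{\A^1}$.
\end{proof}

\sssec{}\label{sssec:stabilization}
The adjunction $(\gamma^*,\gamma_*)$ descends to $\HH(k)_*$ and $\HH^\fr(k)$, and to their stabilizations. The $\infty$-category $\SH^{S^1,\fr}(k)$ consists of the $\A^1$-invariant sheaves of spectra with transfers.

Each of $\HH(k)_*$, $\HH^\fr(k)$, and $\SH^{S^1,\fr}(k)$ is compactly generated by smooth schemes, and the cyclic permutation of $\T^3$ is trivial there. By \cite[Corollary 2.22]{Rob}, inverting $\T$ therefore gives an $\infty$-category compactly generated by the $\T^{-j}\otimes\Sigma^\infty_\T A$ with $A$ compact, and for such $A$ we have
\[
[\Sigma^\infty_\T A,\Sigma^\infty_\T B]=\colim_j\,[\T^j\otimes A,\T^j\otimes B].
\]
In particular, $\gamma_*\colon\SH^\fr(k)\to\SH(k)$ is conservative and preserves colimits.

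\ssec{Zero loci}

\sssec{}\label{sssec:zero}
Let $V\to X$ be syntomic of relative dimension $r$, with a path $\sL_{V/X}\simeq\sO^r$ in $K(V)$. Let $f\colon V\to\A^r$ be a morphism, and let $Z\subset f^{-1}(0)$ be an open subscheme that is quasi-finite over $X$. The fibers of $V\to X$ are Cohen--Macaulay, so $f$ is a regular sequence on them along $Z$. Hence $Z\to X$ is syntomic and $f$ is a basis of the conormal sheaf \cite[11.3.8]{EGA}. The cofiber sequence
\[
\sO_Z^r\xrightarrow{\ df\ }\sL_{V/X}|_Z\longrightarrow\sL_{Z/X}
\]
now defines a framing of $Z\to X$.

This construction is natural for base change in $X$ and open restriction in $Z$, and it is compatible with products. If $V\to X$ is smooth, the path comes from a basis of $\Omega_{V/X}$, and $df$ equals this basis along $Z$, then $Z\to X$ is \'etale and has its canonical framing.

\section{The reconstruction theorem}\label{sec:reconstruction}

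In this section we prove that $\SH(k)\simeq\SH^\fr(k)$. We explain how to write down sections of $\gamma_*\gamma^*(\A^n/U)$ in \S\ref{ssec:support}, and show in \S\ref{ssec:model} that the polynomial ones account for its motivic homotopy type. In \S\ref{ssec:collapse} we deform them to maps that involve no transfers.

\ssec{Correspondences with support}\label{ssec:support}

\sssec{}
Let $C\subset\A^n$ be a closed subscheme with complement $U$. The cofiber of $U_+\to\A^n_+$ is the realization of the bar construction $Y_{\bullet+}$, where $Y_q=\A^n\sqcup U^{\sqcup q}$. Put
\[
B_C=L_\nis|Y_{\bullet+}|=\A^n/U,\qquad Q_C=L_\nis|\h^\fr(Y_\bullet)|.
\]
By Lemma~\ref{lem:forget}, the evident map $\eta\colon B_C\to Q_C$ represents the unit $B_C\to\gamma_*\gamma^*B_C$ in $\HH(k)_*$.

For $C'=0\times C\subset\A^N\times\A^n$, we have $B_{C'}=\T^N\wedge B_C$ as sheaves. The lax monoidal structure of $\gamma_*\gamma^*$ gives a map $\sigma\colon\T^N\wedge Q_C\to Q_{C'}$. On $\A^N\times Q_C$, it is induced by sending a point $v$ and a span with right leg $g$ to the same span with right leg $(v,g)$.

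\sssec{}\label{sssec:extension}
Over a henselian scheme $X$, a correspondence to $\A^n$ is uniquely the sum of a correspondence to $U$ and one whose components all meet the preimage of $C$. So $Q_C(X)$ is the space of correspondences of the second kind. The component of the empty correspondence is contractible. Thus \emph{the base point of $Q_C$ is a monomorphism}, and vanishing is a property of a section. The same holds for the sheaf of sets $B_C$.

Let $Q$ be one of these sheaves and $F$ a presheaf. Call a map $\A^N\times F\to Q$ \emph{finitely supported} if, for each $X\to F$, the resulting section over $\A^N_X$ vanishes outside a closed subscheme that is finite over $X$. Such a subscheme is closed in $\PP^N_X$. By Zariski descent, the space of extensions of the section to $\PP^N_X$ that vanish near infinity is contractible. These extensions therefore assemble to a pointed map
\[
(\PP^N/\PP^{N-1})\wedge F_+\to Q,
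\]
which we call the \emph{extension by zero}. For example, $\A^N\to\T^N$ extends to the usual motivic equivalence $\delta\colon\PP^N/\PP^{N-1}\to\T^N$.

\begin{defn}
Let $\sS_C(X)$ be the space of triples $(Z,g,S)$, where $Z\to X$ is separated, quasi-finite, syntomic, and framed, $g\colon Z\to\A^n$ is a morphism, and $S\subset g^{-1}(C)$ is an open subscheme that is finite over $X$.

Let $\sS_{C,q}(X)$ be the space of such triples together with a chain $Z_0\subset\dots\subset Z_q$ of open subschemes of $Z$ that are finite over $X$ and satisfy $Z_i\cap g^{-1}(C)=S$.
\end{defn}

\begin{lem}\label{lem:support}
The map $|\sS_{C,\bullet}|\to\sS_C$ is a Nisnevich equivalence.
\end{lem}

\begin{proof}
Its fibers are the nerves of the posets of possible $Z_0$. Let $X$ be henselian. Then $Z$ is the sum of finitely many finite local $X$-schemes and a scheme with empty closed fiber. Since $S$ is finite over $X$ and clopen in $g^{-1}(C)$, the union of the local summands that meet $S$ is a least element of the poset.
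\end{proof}

\sssec{}\label{sssec:tau}
The decomposition $Z_q=Z_0\sqcup(Z_1-Z_0)\sqcup\dots\sqcup(Z_q-Z_{q-1})$ and the map $g$ define a morphism $Z_q\to Y_q$. This gives a simplicial map $\sS_{C,\bullet}\to\h^\fr(Y_\bullet)$, and hence, by Lemma~\ref{lem:support}, a map
\[
\tau\colon\sS_C\to Q_C.
\]
We need three of its properties.

\smallskip\noindent(i)
The section $\tau(Z,g,S)$ vanishes outside the image of $S$, since there one can take $Z_0=\varnothing$.

\smallskip\noindent(ii)
As maps $\A^N\times\sS_C\to Q_{C'}$, we have
\[
\sigma(v\wedge\tau(Z,g,S))\simeq\tau(Z,(v,g),S\cap\{v=0\}).
\]
Indeed, a chain $Z_\bullet$ for the triple on the left is also one for the triple on the right, and both sides are induced by the same map on $\A^N\times\sS_{C,\bullet}$.

\smallskip\noindent(iii)
Let $F_0(X)$ be the set of pairs $(g,S)$ with $g\colon X\to\A^n$ and $S\subset g^{-1}(C)$ clopen. It maps to $\sS_C(X)$ by taking $Z=X$. As a sheaf, $F_0=\A^n\sqcup_U\A^n$, the two copies corresponding to $S=g^{-1}(C)$ and $S=\varnothing$. Collapsing the second copy is a motivic equivalence $\xi\colon F_0\to B_C$. We have $\tau|_{F_0}\simeq\eta\xi$, because both maps vanish on the second copy and they agree on the first, where one can take $Z_0=Z$.

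\ssec{A polynomial model}\label{ssec:model}

\begin{defn}
Let $F_N(X)$ be the set of triples $(\phi,g,S)$, where $\phi\colon\A^N_X\to\A^N$ and $g\colon\A^N_X\to\A^n$ are morphisms, $S\subset\phi^{-1}(0)\cap g^{-1}(C)$ is an open subscheme that is finite over $X$, and $\phi^{-1}(0)\to X$ is quasi-finite at the points of $S$.

For $d\geq2$, let $F_{N,d}\subset F_N$ be the subpresheaf where the components of $\phi$ have total degree $<d$.
\end{defn}

Taking for $Z$ the quasi-finite locus of $\phi^{-1}(0)\to X$, framed by \ref{sssec:zero}, defines a map $F_N\to\sS_C$. These maps are compatible with the inclusions $F_N\subset F_{N+1}$ that add a variable $x_{N+1}$ and the equation $x_{N+1}=0$. Let $F_\infty$ be the union of the $F_N$. It is the filtered colimit of the $F_{N,d}$.

\begin{prop}\label{prop:model}
The map $\tau\colon F_\infty\to Q_C$ is a motivic equivalence.
\end{prop}

\begin{proof}
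By Lemma~\ref{lem:support}, it suffices to show that each map $F_\infty\times_{\sS_C}\sS_{C,q}\to\h^\fr(Y_q)$ is an $\A^1$-equivalence of presheaves on smooth \emph{affine} schemes. By Nakayama's lemma, an $X$-point of $F_N\times_{\sS_C}\sS_{C,q}$ amounts to:
\begin{itemize}
\item a span $X\leftarrow Z\to Y_q$ with $Z$ finite syntomic over $X$;
\item a closed immersion $Z\subset\A^N_X$, with ideal $I$ say;
\item elements $\phi_1,\dots,\phi_N\in I$ that form a basis of $I/I^2$;
\item an extension $g$ of $Z\to Y_q\to\A^n$ to $\A^N_X$.
\end{itemize}
Let $\sE$ classify the first two items, with $I/I^2$ stably free, in the colimit over $N$. Let $\sE'$ classify in addition a basis of $I/I^2$, again in the colimit over $N$. Let $\sE''$ classify a point of $\sE$ and a framing of $Z\to X$. Our map factors as
\[
F_\infty\times_{\sS_C}\sS_{C,q}\xrightarrow{\ a\ }\sE'\xrightarrow{\ b\ }\sE''\xrightarrow{\ c\ }\h^\fr(Y_q).
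\]
Colimits of presheaves are universal. So a map over a given presheaf is an $\A^1$-equivalence if, for every affine $X$ mapping to that presheaf, its pullback is an $\A^1$-equivalence of presheaves over $X$.

\emph{The map $a$.} Fix $N$. The pullback to an $X$-point of the target classifies the lifts $(\phi,g)$ of the given data. One lift exists since $X$ is affine, and linear interpolation contracts all lifts to it.

\emph{The map $c$.} If $Z$ is affine and framed, then $I/I^2$ is automatically stably free. So the pullback to an $X$-point of the target classifies all embeddings of $Z$ in $\A^\infty_X$. Fix one embedding $j\colon Z\to\A^r_X$. The homotopies $(i,sj)$ and $(si,j)$ show that the map $i\mapsto(i,0)$, from embeddings in $\A^N$ to embeddings in $\A^{N+r}$, is $\A^1$-homotopic to a constant. Hence the colimit is $\A^1$-contractible.

\emph{The map $b$.} Pull back along $X\to\sE$ and choose a stable basis of $I/I^2$. Then $b$ becomes the canonical map $\GL(Z\times_X-)\to\Omega K(Z\times_X-)$. Loops commute with realizations of connected spaces, so it remains to see that
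\[
|B\GL(A[\Delta^\bullet])|\to|B\GL(A[\Delta^\bullet])^+|
\]
is an equivalence for every ring $A$. This is classical. The map is acyclic, being a colimit of acyclic maps, and the fundamental group of its source is abelian, because elementary matrices are $\A^1$-homotopic to $1$. Such a map is an equivalence.
\end{proof}

\ssec{The Pontryagin--Thom collapse}\label{ssec:collapse}

\begin{prop}\label{prop:collapse}
Let $F=F_{N,d}$. There is a map $e\colon\Sigma^\infty_\T F_+\to\Sigma^\infty_\T B_C$ in $\SH(k)$ such that:

\noindent{\em(i)} the restriction of $e$ to $F_0$ is induced by $\xi$;

\noindent{\em(ii)} $\gamma^*e$ is the stabilization of the map $\gamma^*F_+\to\gamma^*B_C$ adjoint to $\tau$.
\end{prop}

\begin{proof}
Let $C'=0\times C\subset\A^{N+n}$, and write $F'_0$ and $F'_N$ for the presheaves attached to $C'$. Let $s$, $v$, and $(\phi,g,S)$ denote $X$-points of $\A^1$, $\A^N$, and $F$. The map
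\[
\A^N\times F\to F'_0\xrightarrow{\ \xi\ }B_{C'},\qquad (v,(\phi,g,S))\mapsto\xi\big((\phi(v),g(v)),v^{-1}(S)\big),
\]
is finitely supported. Let $\epsilon\colon(\PP^N/\PP^{N-1})\wedge F_+\to\T^N\wedge B_C$ be its extension by zero. Since $\delta$ is stably an equivalence of invertible objects, we can define $e$ by $\Sigma^\infty_\T\epsilon\simeq\delta\wedge e$. On $F_0$ we have $\phi(v)=v$ and $g$ is independent of $v$, so $\epsilon$ restricts to $\delta\wedge\xi$. This proves (i).

By adjunction, (ii) will follow if $\eta\epsilon$ is $\A^1$-homotopic to $\sigma\circ(\delta\wedge\tau)$. Let $x$ be the coordinate on $\A^N_X$. Taking powers componentwise, put
\[
w=x-v,\qquad\beta=\phi-w+sw^d,\qquad\alpha=w+(1-s)\beta,
\]
so that $\alpha=(1-s)\phi+sw+s(1-s)w^d$. Consider the triples
\[
H_s=\big(\phi,\,(v-sx,g),\,S\cap\{v=sx\}\big),\qquad
H'_s=\big(\alpha,\,(\beta,g),\,S\cap\{v=x\}\big).
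\]
Clearly $H_s\in F'_N(X)$. Since $(\alpha,\beta)$ and $(w,\phi)$ generate the same ideal, we will have $H'_s\in F'_N(X)$ if $\alpha^{-1}(0)\to X$ is quasi-finite along $S\cap\{v=x\}$. This can be checked over a field. If $s=0$, then $\alpha=\phi$. If $s=1$, then $\alpha=x-v$. Otherwise $\alpha_i$ is a nonzero multiple of $x_i^d$ plus terms of lower total degree, so $\alpha^{-1}(0)$ is finite.

We thus obtain maps $\tau H,\tau H'\colon\A^N\times(\A^1\times F)\to Q_{C'}$. They are finitely supported by \ref{sssec:tau}(i), and their endpoints are as follows.
\begin{itemize}
\item By \ref{sssec:tau}(ii), $\tau H_0$ is the restriction of $\sigma\circ(\delta\wedge\tau)$.
\item The maps $H_1$ and $H'_0$ agree in $\sS_{C'}$. They have the same equations $\phi$ and the same support, and for $s=0$ we have $\beta=v-x$ on $\phi^{-1}(0)$.
\item The equations of $H'_1$ are $x-v$. They cut out $X$ with its canonical framing, and $\beta=\phi(v)$ there. By \ref{sssec:tau}(iii), $\tau H'_1$ is the restriction of $\eta\epsilon$.
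\end{itemize}
Extending $\tau H$ and $\tau H'$ by zero gives the required homotopies.
\end{proof}

\begin{thm}[Reconstruction]\label{thm:reconstruction}
The functor $\gamma^*\colon\SH(k)\to\SH^\fr(k)$ is a symmetric monoidal equivalence.
\end{thm}

\begin{proof}
Let $A\in\HH(k)_*$ be compact. It is then also compact in $\HH(k)$. We claim that
\[
\gamma^*\colon[\Sigma^\infty_\T A,\Sigma^\infty_\T B_C]\to[\gamma^*\Sigma^\infty_\T A,\gamma^*\Sigma^\infty_\T B_C]
\]
is bijective. We may replace $A$ by $\T^j\wedge A$ and $C$ by $0\times C\subset\A^{j+n}$. By \ref{sssec:stabilization}, we may therefore assume that a given element of the source or target is represented by a map $A\to B_C$ or $A\to Q_C$ in $\HH(k)_*$. Let $\iota$ be a section of the projection $\Sigma^\infty_\T A_+\to\Sigma^\infty_\T A$.

By Proposition~\ref{prop:model}, a map $f\colon A\to Q_C$ lifts to an unpointed map $\tilde f\colon A\to F_{N,d}$ in $\HH(k)$, for some $N$ and $d$. By Proposition~\ref{prop:collapse}(ii), $\gamma^*$ sends $e\circ\Sigma^\infty_\T\tilde f_+\circ\iota$ to the class of $f$. This proves surjectivity.

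Suppose that $f\colon A\to B_C$ represents an element of the kernel. After suspending further, $\eta f$ is null. By Proposition~\ref{prop:model} and \ref{sssec:tau}(iii), the unpointed maps $\xi^{-1}\circ f$ and $\xi^{-1}\circ0$ become homotopic in some $F_{N,d}$. Composing with $e$ and $\iota$ and using Proposition~\ref{prop:collapse}(i), we get $\Sigma^\infty_\T f=0$. This proves the claim.

Applying the claim to all $A$ and all $0\times C$, we see that the unit $\id\to\gamma_*\gamma^*$ is an equivalence on $\Sigma^\infty_\T B_C$. The objects on which it is an equivalence form a localizing subcategory stable under $\T^{\pm1}$. If $C$ is smooth, affine, and has trivial tangent bundle, then it embeds in some $\A^n$ with trivial normal bundle, and $B_C\simeq\T^c\wedge C_+$ by purity. Such schemes $C$ generate $\SH(k)$ by Zariski descent. Thus $\gamma^*$ is fully faithful, and its right adjoint is conservative.
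\end{proof}

\section{Strict \texorpdfstring{$\A^1$}{A1}-invariance}\label{sec:strict}

In this section, an \emph{invariant presheaf} is an $\A^1$-invariant presheaf of abelian groups with transfers. Invariant presheaves are closed under kernels and cokernels. For any such $M$, the sheaf $M_\nis$ and the presheaves $H^i(-,M_\nis)$ have transfers by Lemma~\ref{lem:forget}. We show that they are invariant in \S\ref{ssec:sheafification} and \S\ref{ssec:cohomology}, using the excision lemmas of \S\ref{ssec:excision}.

\ssec{Excision on the affine line}\label{ssec:excision}

\sssec{}
Let $S$ be a henselian scheme, possibly the spectrum of a function field. Let $p\in\sO(S)[x]$ be monic of positive degree, with zero locus $D\subset\A^1_S$ and complement $U$. A \emph{neighborhood} of $D$ is an affine \'etale map $\pi\colon V\to\A^1_S$ that is an isomorphism over $D$. We write $j\colon W\to V$ for the complement of $D$ in $V$. We call $V$ \emph{good} if there is a finite $S$-morphism $u\colon V\to\A^1_S$ that vanishes on $D$. For example, $\A^1_S$ is good, with $u=p$.

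Let $f$ be a function on $X\times_SV$ whose zero locus is finite over $X$. Then \ref{sssec:zero} and the basis $dx$ give a framed correspondence $[f]\colon X\to V$.

The next lemma is the usual contraction argument for curves, cf.\ \cite[\S6.7]{BLR}.

\begin{lem}\label{lem:good}
Every neighborhood of $D$ contains a good one as an open subscheme. If $D$ is local, the henselization of $\A^1_S$ at its closed point is the limit of the good neighborhoods.
\end{lem}

\begin{proof}
By Zariski's main theorem, $V$ is open in a finite $\PP^1_S$-scheme $\bar V$. Being finite over $S$, the divisor $D$ is closed in $\bar V$, and so it is a Cartier divisor there. Let $I$ be the ideal of $\bar V-V$. We have exact sequences
\[
0\to I((n-1)D)\to I(nD)\to p^{-n}\sO_D\to0.
\]
As $D$ is affine, the maps $H^1(\bar V,I((n-1)D))\to H^1(\bar V,I(nD))$ are surjective. These $\sO(S)$-modules are noetherian, so the maps are bijective for $n\gg0$. Hence $I(nD)$ has a global section $h$ that generates it along $D$.

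The sections $1$ and $h$ generate $\sO(nD)$ and define a proper map $u=1/h\colon\bar V\to\PP^1_S$ that vanishes on $D$. The preimage of $\A^1_S$ is the principal open subscheme of $V$ where $p^nh$ is invertible. It is affine and proper over $\A^1_S$, hence finite.

If $D$ is local, it is henselian. So it lifts to any \'etale neighborhood of its closed point, which can then be shrunk to a neighborhood of $D$.
\end{proof}

\begin{lem}\label{lem:excision}
Let $M$ be an invariant presheaf and $V$ a good neighborhood of $D$.

\noindent{\em(i)} The map $j^*\colon M(V)\to M(W)$ is injective.

\noindent{\em(ii)} We have $M(W)=\pi^*M(U)+j^*M(V)$.
\end{lem}

\begin{proof}
Since $u$ is finite, there is a relation $\sum_{i=0}^ra_i(u)x^{r-i}=0$ on $V$, with $a_i\in\sO(S)[u]$ and $a_0=1$. Choose $m$ larger than the degrees of all $a_i$. Let $X$ be an affine $S$-scheme, $b\in\sO(X)$, and $P\in\sO(X)[u]$ monic of degree $m+2$. Then the zero locus of $bx+P(u)$ in $X\times_SV$ is finite over $X$. Indeed, on it $u$ satisfies the equation $\sum_ib^ia_i(u)(-P(u))^{r-i}=0$, whose leading coefficient is $\pm1$.

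On $V\times_SV$, write $x',u'$ for the functions on the source factor and $x,u$ for those on the target factor. Put
\[
f_0=1+u^{m+2},\qquad f_1=x-x'+u^m(u-u')^2,\qquad f_2=x-x'+u^{m+2}.
\]
By the previous paragraph, these functions and the linear homotopies between them define framed correspondences.

Along the diagonal we have $f_1=0$ and $df_1=dx$, relative to the source. So the diagonal is clopen in $f_1^{-1}(0)$ and has its canonical framing. On $V\times_SD$ we have $f_1=x-x'$, which vanishes only on the diagonal because $\pi^{-1}(D)=D$. The rest of $f_1^{-1}(0)$ is therefore a correspondence $\rho\colon V\to W$, and
\[
[f_1]=\id_V+j\rho.
\]
As $[f_0]$ factors through $j$ and is homotopic to $[f_1]$, the map $j^*$ has a retraction. This proves (i).

The linear homotopy from $f_1$ to $f_2$ is constantly $x-x'$ on $V\times_SD$, so it has no zeros on $W\times_SD$. Thus it restricts to a homotopy of correspondences $W\to W$. It starts at $\id_W+\rho j$. It ends at $\lambda\pi$, where $\lambda\colon U\to W$ is defined by the formula for $f_2$, which does not involve $u'$. Hence $a=\pi^*\lambda^*a-j^*\rho^*a$ for all $a\in M(W)$.
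\end{proof}

\begin{lem}\label{lem:field}
Suppose that $S=\Spec\kappa$ for a function field $\kappa$ and that $p$ is squarefree. Let $M$ be an invariant presheaf and $a\in M(U)$. If $\pi^*a\in M(W)$ extends to $V$ for some neighborhood $V$ of $D$, then $a$ extends to $\A^1_\kappa$.
\end{lem}

\begin{proof}
\emph{Step 1.} Suppose given $\chi\in\kappa[y,x]$, monic in $x$ of degree $\deg p+r+1$ with $r\geq1$, such that $x\colon\chi^{-1}(0)\to\A^1_\kappa$ lifts to $V$ and
\[
\chi\equiv(x-y)\mu(x)\pmod{p(x)},
\]
where $\mu$ is prime to $p$ and of smaller degree. Let $V_\mu=\{\mu\neq0\}\subset\A^1_\kappa$. We claim that the restriction of $a$ to $U\cap V_\mu$ extends to $V_\mu$.

Take $y$ as the source coordinate. By the congruence, $[\chi]$ restricts to a correspondence $U\to U$. The lift to $V$ shows that $[\chi]^*a$ extends to $\A^1_\kappa$. The polynomial
\[
\chi'=(x-y)\big(\mu(x)+p(x)(x-y)^r\big)
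\]
is monic of the same degree as $\chi$ and congruent to it modulo $p(x)$. So linear interpolation gives $[\chi]^*a=[\chi']^*a$ in $M(U)$. For $y\in V_\mu$, the two factors of $\chi'$ have disjoint zero loci. The first defines an automorphism $\nu$ of $V_\mu$ with identity legs, and the second defines a correspondence $\rho\colon V_\mu\to U$. On $U\cap V_\mu$ we thus have $\nu^*a=[\chi]^*a-\rho^*a$. The right-hand side extends to $V_\mu$, and the claim follows.

\emph{Step 2.} Suppose that $V=\{q\neq0\}$ is open in $\A^1_\kappa$. Choose $\chi$ monic in $x$ of large degree, congruent to $x-y$ modulo $p(x)$ and to $1$ modulo $q(x)$. Step 1 applies with $\mu=1$ and proves the lemma in this case.

\emph{Step 3.} In general it now suffices to find some $\chi$ as in Step 1, since we can then apply Step 2 to $V_\mu$. Let $\bar V\to\PP^1_\kappa$ be the normal compactification of $V$. By weak approximation, there is a rational function $t$ on $\bar V$ that agrees with $x$ on $D$ and has poles at all other points above $D$. We may assume that $t$ generates the \'etale $\kappa(x)$-algebra of rational functions. Indeed, if $t_0$ is a generator, then so is $t+p^lt_0$ for $l\gg0$, because the discriminant of $t+\lambda t_0$ is a nonzero polynomial in $\lambda$.

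Choose $q\in\kappa[x]$ prime to $p$ such that, over $\{pq\neq0\}\subset\A^1_\kappa$, the curve $\bar V$ coincides with $V$ and its coordinate ring is generated by $t$. For $e\deg p>\deg q$ and $m\gg0$, the function
\[
y=t+(p^e/q)^m
\]
has poles at all points above $\{q=0\}\cup\{\infty\}$. So its domain of definition is $V'=\pi^{-1}\{q\neq0\}\subset V$, and $y\colon V'\to\A^1_\kappa$ is finite flat, of degree as large as we wish.

The map $(y,x)\colon V'\to\A^2_\kappa$ is finite and is a closed immersion on each fiber of $x$, so it is a closed immersion. Its image is cut out by the characteristic polynomial $\chi$ of $x$ over $\kappa[y]$. The part of $V'$ where $p(x)=0$ is $D$, on which $y=x$. Hence $\chi$ and $x-y$ generate the same ideal of $(\kappa[x]/p)[y]$. As $\kappa[x]/p$ is a product of fields, they differ by a unit $\mu$ of $\kappa[x]/p$.
\end{proof}

\ssec{Sheafification}\label{ssec:sheafification}

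\begin{prop}\label{prop:sheafification}
Let $M$ be an invariant presheaf.

\noindent{\em(i)} For connected $X\in\Sm_k$, the map $M_\nis(X)\to M(k(X))$ is injective.

\noindent{\em(ii)} The sheaf $M_\nis$ is invariant.

\noindent{\em(iii)} If $\kappa$ is a function field and $X\subset\A^1_\kappa$ is a dense open subscheme, then $M(X)=M_\nis(X)$ and $H^i(X,M_\nis)=0$ for $i>0$.
\end{prop}

\begin{proof}
(i) By \S\ref{ssec:conventions}(e), it suffices to show that $M(R)\to M(R[1/f])$ is injective for $R=\kappa\{x_1,\dots,x_c\}$ and $f$ a nonzero nonunit. After a substitution $x_i\mapsto x_i+x_c^{e_i}$ for $i<c$, we may assume that $f\notin(x_1,\dots,x_{c-1})$ \cite[VII, \S3, no.~7]{Bou}. Let $S=\Spec\kappa\{x_1,\dots,x_{c-1}\}$.

The scheme $D=\Spec R/f$ is the henselization of a quasi-finite $S$-scheme at a point of its closed fiber, so it is finite over $S$. It is flat because $f$ is nonzero on the closed fiber of $\Spec R\to S$, and its own closed fiber has the form $\Spec\kappa[x_c]/(x_c^e)$. Hence $x_c$ identifies $D$ with the zero locus of a monic polynomial in $\A^1_S$. By Lemma~\ref{lem:good}, our map is a filtered colimit of the injections in Lemma~\ref{lem:excision}(i).

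(ii) By (i), it suffices to show that every $b\in M_\nis(\A^1_\kappa)$ is constant, for $\kappa$ a function field. The generic value of $b$ comes from some $a\in M(U)$, where $U$ is the complement of a nonempty reduced divisor $D$. On a neighborhood $V$ of $D$, the section $b$ comes from some $a'\in M(V)$. Since $a$ and $a'$ agree at the generic points of $V$, they agree in $M(W)$ after we remove finitely many points of $W$. By Lemma~\ref{lem:field}, $a$ is constant. By (i), so is $b$.

(iii) We first show that $M(X)\to M(\kappa(x))$ is injective. For $X=\A^1_\kappa$, this is Lemma~\ref{lem:excision}(i). Otherwise, let $D$ be the reduced complement of $X$, and let $a\in M(X)$ vanish on a dense open $W\subset X$. Lemma~\ref{lem:field} with $V=W\cup D$ shows that $a$ extends to $\A^1_\kappa$, so $a=0$.

By (ii), the kernel and cokernel of $M\to M_\nis$ are invariant presheaves. They vanish on $\kappa(x)$, and hence on $X$.

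A class in $H^1(X,M_\nis)$ vanishes on $X-D$ for some nonempty finite $D\subset X$, and on some good neighborhood $V\to X$ of $D$. It is thus the Mayer--Vietoris boundary of an element of $M_\nis(W)$, and it is zero by Lemma~\ref{lem:excision}(ii) applied to $M_\nis$. The higher groups vanish since $\dim X=1$.
\end{proof}

\ssec{Cohomology}\label{ssec:cohomology}

\begin{thm}[Strict $\A^1$-invariance]\label{thm:strict}
If $M$ is an invariant presheaf, then so is $H^n(-,M_\nis)$ for every $n\geq0$.
\end{thm}

\begin{proof}
We argue by induction on $n$, for all $M$ at once. By Proposition~\ref{prop:sheafification}(ii), we may assume that $n\geq1$ and that $M$ is a sheaf. For a sheaf of spectra $E$, write $H^iE$ for the presheaf $\pi_{-i}E$, and let $NE$ be the complement of the summand $E$ in $E(\A^1\times-)$. Let
\[
E_c(X)=R\Gamma_{0\times X}(\A^c\times X,M).
\]
We must show that $H^nNE_0=0$.

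By \S\ref{ssec:conventions}(b,e), the spectrum $NE_0(X)$ has a finite filtration whose graded pieces are sums of spectra $NE_c(\kappa)$ with $\kappa$ a function field. We have $H^nNE_0(\kappa)=0$ by Proposition~\ref{prop:sheafification}(iii). So it suffices to show that $H^iNE_c=0$ for $i\leq n$ and $c\geq1$. Since
\[
E_{c+1}=\fib\big(E_c(\A^1\times-)\to E_c(\Gm\times-)\big),
\]
we only need to treat $c=1$.

Let $M_q$ be the sheafification of $H^qE_1$. It is zero for $q\leq0$, because $M(\A^1\times X)\to M(\Gm\times X)$ is injective. Let $1\leq q\leq n$. We claim that the monomorphism
\[
\partial\colon H^{q-1}(\Gm\times-,M)/H^{q-1}(\A^1\times-,M)\to H^qE_1
\]
is surjective on every henselian scheme $S$. Let $D=0\times S$ and $a\in H^q_D(\A^1_S,M)$. By Lemma~\ref{lem:good}, the image of $a$ in $H^q(V,M)$ vanishes for some good neighborhood $V$ of $D$. By Nisnevich excision, $a$ is the boundary of a class in $H^{q-1}(W,M)$. The presheaf $H^{q-1}(-,M)$ is invariant by induction, so Lemma~\ref{lem:excision}(ii) shows that this class comes from $\Gm\times S$ modulo a class on $V$. This proves the claim.

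The source of $\partial$ is an invariant presheaf, and its sheafification is $M_q$. By induction, $H^r(-,M_q)$ is therefore $\A^1$-invariant whenever $r+q\leq n$. The descent spectral sequence gives $H^iNE_1=0$ for $i\leq n$.
\end{proof}

\sssec{}
Let $\sD$ be the symmetric monoidal $\infty$-category of $\A^1$-invariant \emph{presheaves} of spectra with transfers. Let $\G$ denote the pointed scheme $(\Gm,1)$, and also its image in $\sD$. The right adjoint $\Omega_\G$ of $\G\otimes-$ sends $E$ to the complement of the summand $E$ in $E(\Gm\times-)$.

\begin{cor}\label{cor:strict}
For every $E\in\sD$, the sheaf $L_\nis E$ is $\A^1$-invariant and $L_\nis\Omega_\G E\simeq\Omega_\G L_\nis E$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:strict} and the descent spectral sequence. The same spectral sequence and Proposition~\ref{prop:sheafification}(iii) show that $E\to L_\nis E$ is an equivalence on $\Gm\times\Spec\kappa$ for every function field $\kappa$. So the homotopy presheaves of the cofiber of $\Omega_\G E\to\Omega_\G L_\nis E$ are invariant and vanish on function fields. Their sheafifications vanish by Proposition~\ref{prop:sheafification}(i).
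\end{proof}

\section{The recognition principle}\label{sec:recognition}

In \S\ref{ssec:cancellation} we run Voevodsky's cancellation argument in $\sD$ and then sheafify. The main theorem follows in \S\ref{ssec:main}.

\ssec{Cancellation}\label{ssec:cancellation}

\begin{lem}\label{lem:swap}
In $\sD$, the exchange of factors on $\G\otimes\G$ has the form $\theta\otimes\id$ for an automorphism $\theta$ of $\G$.
\end{lem}

\begin{proof}
The exchange of coordinates on $\T^2=\A^2/(\A^2-0)$ differs from $\mathrm{diag}(-1,1)$ by a product of elementary matrices, so the two maps are $\A^1$-homotopic. Since $\T\simeq S^1\wedge\G$, the assertion holds in $\SH^{S^1,\fr}(k)$. By Corollary~\ref{cor:strict}, $(\Omega_\G^rE)(k)\simeq(\Omega_\G^rL_\nis E)(k)$ for all $E\in\sD$. So sheafification does not change the endomorphisms of $\G^{\otimes r}$.
\end{proof}

\sssec{}
Let $c=(\Gm\times X\leftarrow Z\to\Gm\times Y)$ be a framed correspondence, and let $t,g\in\sO(Z)^\times$ be the coordinates of the source and target copies of $\Gm$. The framing and $dt$ give a path $\sL_{Z/X}\simeq\sO$ in $K(Z)$.

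For $n\gg0$, the zero locus of $t^n-g$ is finite over $X$. To see this, we may assume that $X$ is affine and connected. Let $\chi$ be the characteristic polynomial of $g$ over $\sO(X)[t^{\pm1}]$. Its constant term is invertible, hence a power of $t$ times a unit of $\sO(X)$. So for $n\gg0$ the highest and lowest coefficients of the Laurent polynomial $\chi(t^n)$ are units, and $\chi(t^n)$ vanishes on our zero locus.

Let $\Phi_m(X,Y)\subset\Corr^\fr(\Gm\times X,\Gm\times Y)$ be the union of the components on which this finiteness holds for all $n\geq m$. These subspaces form an exhaustive filtration. For $n\geq m$, applying \ref{sssec:zero} to $t^n-g$ gives a map
\[
\rho_n\colon\Phi_m(X,Y)\to\Corr^\fr(X,Y).
\]
It is natural in $X\in\Sm_k$ and $Y\in\Sm_{k+}$, and hence a map of commutative monoids. Since \ref{sssec:zero} is compatible with products, we have $\rho_n(c\otimes c')\simeq\rho_n(c)\otimes c'$, with the same naturality.

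\sssec{}\label{sssec:rho}
Write $[X]\in\sD$ for the image of $X\in\Sm_k$, and $\{X,Y\}$ for the graded group of maps $[X]\to[Y]$. Thus
\[
\{X,Y\}=\pi_*|\Corr^\fr(\Delta^\bullet\times X,Y)|^\gp.
\]
An element $a\in\{\Gm\times X,\Gm\times Y\}$ lifts to $\pi_*|\Phi_m(\Delta^\bullet\times X,Y)|^\gp$ for some $m$, and any two lifts agree for a larger $m$. So $a$ determines a sequence $\rho_n(a)\in\{X,Y\}$, well defined up to finitely many terms and additive in $a$. For $n\gg0$ we have
\[
\rho_n(a\otimes b)=\rho_n(a)\otimes b
\]
whenever $a$ or $b$ is a linear combination of morphisms of schemes.

We regard $\id_\G$ as the projector $\id-1\in\{\Gm,\Gm\}$, where $1$ is the constant map. Then $\rho_n(\id_\G)$ is the difference of the zero loci of $t^n-t$ and $t^n-1$ in $\Gm$. For $n\geq2$, their zero loci in $\A^1$ are homotopic by linear interpolation. The only zero outside $\Gm$ is the simple zero of $t^n-t$ at the origin, which defines a span with identity legs. Hence
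\[
\omega_n=\rho_n(\id_\G)
\]
is the negative of an automorphism of $[\Spec k]$, and in particular invertible.

\begin{thm}[Cancellation]\label{thm:cancellation}
The functor $\SH^{S^1,\fr}(k)\to\SH^\fr(k)$ is fully faithful.
\end{thm}

\begin{proof}
We first show that $\G\otimes-$ is fully faithful on $\sD$. It preserves colimits and compact objects, so it suffices to consider graded maps between the generators $[X]$. If $b\in\{X,Y\}$, then $\rho_n(\id_\G\otimes b)=\omega_nb$ for $n\gg0$. This proves injectivity.

Let $a\colon\G\otimes[X]\to\G\otimes[Y]$ be a graded map, and let $a'\colon[X]\otimes\G\to[Y]\otimes\G$ be its transpose. The maps
\[
a\otimes\id_\G,\ \id_\G\otimes a'\colon\G\otimes[X]\otimes\G\to\G\otimes[Y]\otimes\G
\]
are conjugate under the exchange of the outer factors. By Lemma~\ref{lem:swap}, this exchange commutes with $\id_\G\otimes a'$, so the two maps are equal. Applying $\rho_n$ for $n\gg0$ gives $\rho_n(a)\otimes\id_\G=\omega_na'$. Thus $a=\id_\G\otimes\omega_n^{-1}\rho_n(a)$, which proves surjectivity.

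For $E\in\SH^{S^1,\fr}(k)\subset\sD$, Corollary~\ref{cor:strict} now shows that the unit
\[
E\simeq L_\nis\Omega_\G(\G\otimes E)\to\Omega_\G L_\nis(\G\otimes E)
\]
is an equivalence. So tensoring with $\G$, and hence with $\T$, is fully faithful on $\SH^{S^1,\fr}(k)$. We conclude by \ref{sssec:stabilization}.
\end{proof}

\ssec{Proof of the recognition principle}\label{ssec:main}

\begin{thm}[Motivic Recognition Principle]\label{thm:main}
Let $k$ be a perfect field. Stabilization followed by $\gamma_*\colon\SH^\fr(k)\to\SH(k)$ induces symmetric monoidal equivalences
\[
\HH^\fr(k)^\gp\simeq\SH^\veff(k)\qquad\text{and}\qquad\SH^{S^1,\fr}(k)\simeq\SH^\eff(k).
\]
\end{thm}

\begin{proof}
By Theorems \ref{thm:reconstruction} and~\ref{thm:cancellation}, the functor $\SH^{S^1,\fr}(k)\to\SH(k)$ is fully faithful, symmetric monoidal, and preserves colimits. It sends the generator $L_\nis[X]$ to $\Sigma^\infty_\T X_+$. This gives the second equivalence.

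The functor $\Omega^\infty\colon\SH^{S^1,\fr}(k)\to\HH^\fr(k)$ takes grouplike values. So its left adjoint factors through group completion, as a symmetric monoidal left adjoint
\[
\Sigma^\infty_{S^1}\colon\HH^\fr(k)^\gp\to\SH^{S^1,\fr}(k).
\]
For $F\in\HH^\fr(k)^\gp$, the sectionwise connective delooping $\mathbf B^\infty F$ lies in $\sD$. Hence $\Sigma^\infty_{S^1}F=L_\nis\mathbf B^\infty F$ by Corollary~\ref{cor:strict}. Looking at stalks, we see that the unit $F\to\Omega^\infty\Sigma^\infty_{S^1}F$ is an equivalence, and that the counit $\Sigma^\infty_{S^1}\Omega^\infty E\to E$ is an equivalence exactly when $E$ has connective stalks.

Thus $\Sigma^\infty_{S^1}$ is fully faithful and its image is closed under extensions. As the image of a fully faithful left adjoint, it is also closed under colimits, and it is generated under colimits by the objects $L_\nis[X]$. The second equivalence therefore carries it onto $\SH^\veff(k)$.
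\end{proof}

\end{document}
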